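\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\muH}{\mu_{\rm H}}
\newcommand{\muL}{\mu_{\rm L}}
\newcommand{\nH}{n_{\rm H}}
\newcommand{\nL}{n_{\rm L}}
\newcommand{\JH}{J_{\rm H}}
\newcommand{\Dm}{\Delta\mu}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Maximum efficiency of stationary engines beyond the linear response regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest efficiency of a stationary engine between two particle baths when only the dependence of its activation barriers on the particle number is restricted.
The engine may have any number of internal states, and no separation of time scales is assumed.
Suppose that at density $\nu$ the barrier increments per particle lie in an interval $[m_-(\nu),m_+(\nu)]$.
In the thermodynamic limit, the maximum efficiency equals the largest fraction of the bias interval $[\muL,\muH]$ that one of these intervals covers.
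The Carnot efficiency is therefore attainable if and only if one of them covers the whole bias interval.
Contrary to the known criterion, no singularity is required: an ideal gas with Arrhenius rates suffices.
For an engine holding at most $N$ particles we prove an explicit lower bound of order $1/N$ on the gap to the Carnot efficiency, and we show that this order is attained.
\end{abstract}

\maketitle

\section{Introduction}

A stationary engine converts one steady current into another without external control.
Molecular motors and thermoelectric devices are familiar examples.
Near equilibrium its maximum efficiency is fixed by the degree of coupling, and the Carnot efficiency (CE) requires tight coupling~\cite{KC,Bro07}.

At a finite driving force, the general criterion is due to Shiraishi~\cite{Shi15,Shi17}.
It states that the CE requires a singularity: either a transition is open at a single particle number, or a rate or free energy develops a kink in the thermodynamic limit.
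Reference~\cite{Shi17} sorts the pairs of chemical potentials at which the CE is attainable into infinitesimal, finite, and infinite \emph{tight-coupling windows}.
Reference~\cite{Shi15} constructs a kinked engine of size $N$ whose gap to the CE is $O(N^{-1/3})$.
Both derivations use the \emph{equilibration condition}, which says that in each internal state the particle number is in equilibrium with the attached bath.
This condition follows from strictly zero entropy production.
Approaching the CE, however, only requires the entropy production to be small compared with the input~\cite{LP,PE}.

Other work bounds the efficiency far from equilibrium by current fluctuations~\cite{PBS,PS} or by a nonequilibrium conductance matrix~\cite{VLV}.
These bounds take properties of the stationary state as their input.
Particular many-body models are also known to approach the CE~\cite{VEV,Liang}.
In the closest one, Ref.~\cite{VEV}, each unit is tightly coupled, interactions spoil this coupling, and the macroscopic limit restores it.
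To our knowledge, the maximum efficiency permitted by given kinetics has not been determined for the engines of Refs.~\cite{Shi15,Shi17} once equilibration is not imposed.

In this paper we determine it.
The relevant quantity is the \emph{slope} of a barrier, that is, its increase when one particle is added.
If all slopes at density $\nu$ lie between $m_-(\nu)$ and $m_+(\nu)$, the maximum efficiency over all networks tends to
\begin{equation}
\eta^*=\max_\nu
\frac{\min\{\muH,m_+(\nu)\}-\max\{\muL,m_-(\nu)\}}{\muH-\muL}.
\label{main}
\end{equation}
This gives the maximum efficiency both inside and outside the window, and $\eta^*=1$ is a necessary and sufficient condition for the CE.
The condition can be met with analytic rates, so neither singularity nor equilibration is necessary.
We also prove that the best gap to the CE inside the window is of order exactly $1/N$.

The paper is organized as follows.
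Section~\ref{models} defines the engines and presents two models, which later show that our bounds are attained.
Section~\ref{gen} contains the general theory.
After a balance identity (Sec.~\ref{pep}), we treat finite-size engines (Sec.~\ref{fin}), derive the key inequality (Sec.~\ref{key}), prove Eq.~\eqref{main} (Sec.~\ref{macro}), and describe the windows (Sec.~\ref{window}).
The two models are analyzed in the appendices.

Throughout, the engine is isothermal with $k_{\rm B}T=1$, the baths H and L have $\Dm:=\muH-\muL>0$, and the CE equals $1$.

\section{Setup and two model engines}\label{models}

\subsection{Engines and barrier slopes}

An engine is an irreducible Markov jump process on states $(X,n)$.
The internal state $X$ ranges over a finite set, and $n\in\{0,\dots,N\}$ is the particle number.
We call $n$ the level, and the pair $(n,n+1)$ step $n$.
The state $(X,n)$ has free energy $F(X,n)$.
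The dynamics is bipartite~\cite{HE}, with two kinds of transitions.

A \emph{gate} $e$ takes $(X,n)$ to $(Y,n)$ and performs work $w_e$.
As in Ref.~\cite{Shi17}, the load $w_e$ is independent of $n$.
The forward and backward rates are
\begin{equation}
e^{F(X,n)-h_e(n)},\qquad e^{F(Y,n)-h_e(n)+w_e}.
\end{equation}
A \emph{port} $r$ connects $X$ to a bath with $\mu_r\in\{\muH,\muL\}$ and takes $(X,n)$ to $(X,n+1)$.
The forward and backward rates are
\begin{equation}
e^{F(X,n)-h_r(n)+\mu_r},\qquad e^{F(X,n+1)-h_r(n)}.
\end{equation}
Any positive rates obeying local detailed balance have this form, and we call $h$ the barrier.
For a gate it is the finite-size version of the function $h$ of Ref.~\cite{Shi17}.
A state may have ports to one bath, to both, or to neither.

An \emph{edge} is a gate at one level or a port at one step.
Let $p$ be the stationary distribution and $u:=pe^{F}$.
The forward and backward fluxes on an edge are
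\begin{align}
a_e(n)&=e^{-h_e(n)}u(X,n),\notag\\
b_e(n)&=e^{-h_e(n)+w_e}u(Y,n),\notag\\
a_r(n)&=e^{-h_r(n)+\mu_r}u(X,n),\notag\\
b_r(n)&=e^{-h_r(n)}u(X,n+1),
\label{flux}
\end{align}
and the current is $J=a-b$.
No net current crosses step $n$, so
\begin{equation}
I_n:=\sum_{r:\mu_r=\muH}J_r(n)=-\sum_{r:\mu_r=\muL}J_r(n).
\label{In}
\end{equation}
The particle current is $\JH=\sum_nI_n$ and the power is $P=\sum_{e,n}w_eJ_e(n)$.
When $P>0$, the efficiency is $\eta=P/(\Dm\,\JH)$.
The stationarity equations for $u$ do not contain $F$, so $\eta$ depends only on barriers, loads, and chemical potentials.

The slope of a barrier is
\begin{equation}
s(n):=h(n+1)-h(n).
\end{equation}
It is unchanged when the rates of a gate or port are multiplied by a constant.
Restrictions on slopes therefore leave all time scales free.
By the \emph{slopes of step $n$} we mean $s_e(n)$ for all gates and $s_r(n-1)$, $s_r(n)$ for all ports, whenever these are defined.

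We will use the \emph{mirror} map $n\to N-n$, which exchanges particles and holes.
It gives an engine with the same $P$ and $\JH$, and with $(\muL,\muH)$ replaced by $(-\muH,-\muL)$.
Step $n$ becomes step $N-1-n$, and its slopes change sign.

\subsection{Two-state relaxation engine}\label{two}

Both models are built from two barriers $h^\pm$ with slopes $s_+\ge s_-$ and two levels $n_2<n_1$.
We write $\ell:=n_1-n_2$.

The first model has states $A$ and $C$.
State $A$ has an H port with barrier $h^++\muH$, and $C$ has an L port with barrier $h^-+\muH$.
With $\Omega:=h^+-h^-$, the two gates $1:A\to C$ and $2:C\to A$ have
\begin{align}
h_1&=h^-+\Omega(n_1), & w_1&=\Omega(n_1)+\ln\zeta,\notag\\
h_2&=h^+-\Omega(n_2), & w_2&=-\Omega(n_2)+\ln\zeta.
\end{align}
We assume that for some $\delta>0$
\begin{align}
s_+(n)&\le\muH-\delta\quad(n<n_1),\notag\\
s_-(n)&\ge\muL+\delta\quad(n\ge n_2),
\label{twocond}
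\end{align}
and we set
\begin{equation}
v=e^{-\Dm}(1-e^{-\delta}),\qquad \zeta=\frac{v}{\ell(\ell+6)}.
\end{equation}

In $A$ the engine fills until gate 1 opens near $n_1$.
In $C$ it drains until gate 2 opens near $n_2$.
It equilibrates with neither bath.
The work per cycle is
\begin{equation}
W=\sum_{n=n_2}^{n_1-1}[s_+(n)-s_-(n)]+2\ln\zeta .
\label{twoW}
\end{equation}
Appendix~\ref{apptwo} shows that if $W>0$, then $P>0$ and
\begin{equation}
\eta\ge\frac{W}{\Dm\,(\ell+10)}.
\label{twoeta}
\end{equation}

\subsection{Four-state series engine}\label{four}

The second model is a ring $A\to B\to C\to D\to A$.
State $A$ has a fast H port, $C$ has a fast L port, and $B$ and $D$ have none.
Passage 1 is $A\to B\to C$ and passage 2 is $C\to D\to A$.
The first and second gates of passage $i$ have barriers
\begin{equation}
h^+(n)-h^+(n_i)+c_i,\qquad h^-(n)-h^-(n_i)+c_i,
\end{equation}
and loads $0$ and $w_i$, respectively.
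Here we assume
\begin{align}
s_+(n)&\ge\muH+\delta\quad(n\ge n_2),\notag\\
s_-(n)&\le\muL-\delta\quad(n<n_1).
\label{fourcond}
\end{align}

The first gate blocks passage $i$ above $n_i$, and the second blocks it below $n_i$.
Two smooth gates in series thus select a particle number.
Appendix~\ref{appfour} shows that for suitable $c_i$ and $w_i$, large $\ell$, and sufficiently fast ports,
\begin{equation}
1-\eta\le\frac1\ell\left(\frac{8}{\sinh^2(\delta/2)}+\frac{2}{\Dm}\right).
\label{foureta}
\end{equation}

\section{General bounds on the efficiency}\label{gen}

\subsection{Partial entropy production and a balance identity}\label{pep}

The entropy production rate $\sigma$ is a sum of nonnegative contributions from single edges~\cite{Sch,SS}, namely
\begin{equation}
S(a,b):=(a-b)\ln\frac ab\ge4(\sqrt a-\sqrt b)^2 .
\label{S}
\end{equation}
We denote them by $\sigma_e(n)$ and $\sigma_r(n)$.
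The local chemical potential
\begin{equation}
t(X,n):=\ln\frac{u(X,n+1)}{u(X,n)}
\end{equation}
satisfies $\ln[a_r(n)/b_r(n)]=\mu_r-t(X,n)$ on a port at $X$.

Stationarity implies that for every function $\Phi$ of the state,
\begin{equation}
\sum_{\rm edges}J\,[\Phi({\rm end})-\Phi({\rm start})]=0.
\label{stat}
\end{equation}
Let $U$ be any positive function, and define $\tilde a$ and $\tilde b$ by Eq.~\eqref{flux} with $U$ in place of $u$.
Taking $\Phi=\ln U$ gives
\begin{equation}
P=\sum_{r,n}J_r(n)\ln\frac{U(X_r,n+1)}{U(X_r,n)}
-\sum_{e,n}J_e(n)\ln\frac{\tilde a_e(n)}{\tilde b_e(n)},
\label{balance}
\end{equation}
where $X_r$ is the state carrying port $r$.
The choice $U=u$ yields the second law,
\begin{equation}
\sigma=\Dm\,\JH-P\ge0.
\label{second}
\end{equation}
Our bounds come from test functions adapted to the slopes.

\subsection{Bound for finite-size engines}\label{fin}

\textbf{Theorem 1.}
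\emph{If all slopes are at most $\muL+\lambda$, or all slopes are at least $\muH-\lambda$, then every engine with $P>0$ satisfies}
\begin{equation}
1-\eta\ge\frac{1}{N(1+e^{\lambda/2})}.
\label{finite}
\end{equation}

\emph{Proof.}
By the mirror map it suffices to treat the first case.
For $n<N$ put
\begin{align}
U(X,n)&=\max\{u(X,n),\,e^{-\muL}u(X,n+1)\},\notag\\
\theta(X,n)&=\ln\frac{U(X,n)}{u(X,n)}=\max\{t(X,n)-\muL,\,0\}.\notag
\end{align}

Consider an edge with both ends below level $N$.
Let $a,b$ be its fluxes, $a',b'$ those of the same gate or port one level higher, and $s$ the slope between the two.
Then $\tilde a=\max(a,\kappa a')$ and $\tilde b=\max(b,\kappa b')$, with $\kappa=e^{s-\muL}\le e^\lambda$.
The change of $\theta$ along the edge is $\Delta\theta=x-\tilde x$, where $x=\ln(a/b)$ and $\tilde x=\ln(\tilde a/\tilde b)$.
We claim that
\begin{equation}
J\Delta\theta\le S(a,b)+e^{\lambda/2}\sqrt{S(a,b)S(a',b')}.
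\label{edge}
\end{equation}
Since $Jx=S(a,b)$, this is clear if $J\tilde x\ge0$.
Otherwise, exchanging $a$ and $b$ if necessary, we have $a>b$ and $\tilde b>\tilde a$.
Then $\tilde b=\kappa b'$ and $\tilde a\ge\kappa a'$, so $S(\tilde a,\tilde b)\le\kappa S(a',b')$.
The logarithmic mean $\Lambda(a,b)=(a-b)/\ln(a/b)$ increases in each argument.
Hence
\begin{equation}
-J\tilde x=\Lambda(a,b)|x\tilde x|\le\sqrt{S(a,b)S(\tilde a,\tilde b)},\notag
\end{equation}
which proves the claim.

Now use Eq.~\eqref{stat} with $\Phi=(N-n)\theta$, setting $\Phi=0$ at $n=N$:
\begin{align}
\sum_{r,n}J_r(n)\theta(X_r,n)={}&\sum_{e,\,n<N}(N-n)J\Delta\theta\notag\\
&+\sum_{r,\,n<N-1}(N-n-1)J\Delta\theta .\notag
\end{align}
Let $\sigma_{\rm p}$ be the total entropy production of the ports.
We have $|\theta-\Dm|\le|t-\muH|$ and $\theta\le|t-\muL|$.
Applying the first to H ports and the second to L ports shows that the left side is at least $\Dm\,\JH-\sigma_{\rm p}$.
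By Eq.~\eqref{edge} and the Cauchy--Schwarz inequality, the right side is at most $N\sigma-\sigma_{\rm p}+Ne^{\lambda/2}\sigma$.
Thus $\Dm\,\JH\le N(1+e^{\lambda/2})\sigma$, and Eq.~\eqref{second} completes the proof.
\qed

At fixed $N$, the CE can therefore be approached only if slopes diverge in both directions.
This is a quantitative form of the delta-function condition of Refs.~\cite{Shi15,Shi17}.
Adding internal states or separating time scales does not relax it.

\subsection{General inequality for the power}\label{key}

We next compare the engine with two auxiliary chemical potentials $\tau_\pm(n)$, defined on the steps.
We require
\begin{equation}
\muL\le\tau_-(n)\le\tau_+(n)\le\muH,\qquad \tau_+(n)-\tau_-(n)=M,\notag
\end{equation}
with $M$ independent of $n$, and write
\begin{equation}
q_+(n)=e^{\muH-\tau_+(n)}-1,\qquad q_-(n)=e^{\tau_-(n)-\muL}-1.\notag
\end{equation}
Let $\sigma[n]$ be the entropy production of the edges with both ends in levels $\{n,n+1\}$.
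Then $\sum_n\sigma[n]\le2\sigma$.

\textbf{Proposition.}
\emph{Suppose that there are $\delta>0$ and levels $\nL<\nH$ with the following properties.}
\begin{enumerate}
\item[(i)] \emph{$\tau_-(n)=\muL$ for $n<\nL$, and $\tau_+(n)=\muH$ for $n\ge\nH$.}
\item[(ii)] \emph{Every slope of step $n$ is at most $\tau_+(n)-2\delta$ if $n<\nH$, and at least $\tau_-(n)+2\delta$ if $n\ge\nL$.}
\item[(iii)] \emph{$q_+(n-1)\le e^{2\delta}q_+(n)$ for $0<n<\nH$, and $q_-(n)\le e^{2\delta}q_-(n-1)$ for $\nL<n<N$.}
\end{enumerate}
\emph{Then, with $\sigma_0:=\sigma[\nL]+\sigma[\nH-1]$,}
\begin{equation}
P\le M\JH+C\sqrt{\sigma\sigma_0},
\label{prop}
\end{equation}
\emph{where $C$ depends only on $\delta$, $\muL$, and $\muH$.}

\emph{Proof.}
Below, $C$ denotes any constant depending only on $\delta$, $\muL$, and $\muH$.

\emph{The test function.}
Let $\chi(t)$ equal $0$ for $t\le\muL+\Dm/3$, equal $1$ for $t\ge\muH-\Dm/3$, and be linear in between.
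Define
\begin{align}
\alpha_-(X)&=u(X,\nL)\,[1-\chi(t(X,\nL))]^2,\notag\\
\alpha_+(X)&=u(X,\nH)\,[\chi(t(X,\nH-1))]^2,
\end{align}
and extend these values with the slopes $\tau_\pm$:
\begin{align}
U^-(X,n)&=\alpha_-(X)\,e^{\sum_{k=\nL}^{n-1}\tau_-(k)}&&(n\ge\nL),\notag\\
U^+(X,n)&=\alpha_+(X)\,e^{-\sum_{k=n}^{\nH-1}\tau_+(k)}&&(n\le\nH).
\end{align}
Outside these ranges $U^\pm=0$.
We use Eq.~\eqref{balance} with
\begin{equation}
U=\max\{u,U^-,U^+\}.
\end{equation}
The hypotheses and this construction are invariant under the mirror map, which exchanges the labels $+,-$ and the labels H, L.

\emph{Ports.}
Fix an H port $r$ and suppress $X_r$.
Write
\begin{align}
B_n&=e^{-h_r(n)},& z&=e^{\muH},\notag\\
d_n&=U_n-u_n\ge0,& g_n&=\ln\frac{U_{n+1}}{U_n}-\tau_+(n).\notag
\end{align}
We shall show that
\begin{equation}
\sum_nJ_r(n)g_n\le C[\sigma_r(\nL)+\sigma_r(\nH-1)].
\label{port}
\end{equation}

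First we replace $J_r(n)$ by $\tilde J_n=B_n(zU_n-U_{n+1})$.
The error is
\begin{equation}
[J_r(n)-\tilde J_n]g_n=B_n(d_{n+1}-zd_n)g_n .\notag
\end{equation}
Note that $U^-\le u$ at $\nL$ and $U^+\le u$ at $\nH$.
If $d_{n+1}>0$, then $U_{n+1}$ equals one of the $U^\pm_{n+1}$, and that function is also positive at $n$.
Hence $g_n\le0$.
If $d_n>0$, there are two cases.
Either $U_n=U_n^+$ with $n<\nH$, and then $g_n\ge0$.
Or $U_n=U^-_n$, and then $g_n\ge-M$ and $d_n\le U_n^-$.
Therefore
\begin{equation}
[J_r(n)-\tilde J_n]g_n\le MzB_nU_n^- .
\label{p1}
\end{equation}

Next, for $q\ge0$ and any real $g$,
\begin{equation}
(1+q-e^g)g\le qg\le q(e^g-1).\notag
\end{equation}
Since $\tilde J_n=B_nU_ne^{\tau_+(n)}[1+q_+(n)-e^{g_n}]$, this gives
\begin{equation}
\tilde J_ng_n\le q_+(n)B_n\,[U_{n+1}-e^{\tau_+(n)}U_n].
\label{p2}
\end{equation}
For $n\ge\nH$ the right side vanishes by (i).
For $n<\nH$ it is unchanged when $U$ is replaced by $E=U-U^+\ge0$.
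In the sum over $n<\nH$, the coefficient of $E_0$ is nonpositive.
The coefficient of $E_n$ for $0<n<\nH$ is
\begin{equation}
B_{n-1}\left[q_+(n-1)-q_+(n)e^{\tau_+(n)-s_r(n-1)}\right],\notag
\end{equation}
which is nonpositive by (ii) and (iii).
Only the last term can be positive, so
\begin{equation}
\sum_n\tilde J_ng_n\le e^{\Dm}B_{\nH-1}\left[(u_{\nH}-\alpha_+)+U^-_{\nH}\right].
\label{p3}
\end{equation}

It remains to bound the right sides of Eqs.~\eqref{p1} and \eqref{p3}.
If $t(n)<\muH-\Dm/3$, then $a_r(n)/b_r(n)>e^{\Dm/3}$, and hence $b_r(n)\le a_r(n)\le C\sigma_r(n)$.
This applies at $n=\nL$ whenever $\alpha_->0$, and at $n=\nH-1$ whenever $\alpha_+<u_{\nH}$.
Thus in all cases
\begin{align}
zB_{\nL}\alpha_-&\le C\sigma_r(\nL),\notag\\
B_{\nH-1}(u_{\nH}-\alpha_+)&\le C\sigma_r(\nH-1).\notag
\end{align}
Moreover, (ii) gives $B_nU_n^-\le e^{-2\delta(n-\nL)}B_{\nL}\alpha_-$ for $n\ge\nL$, and we have $U^-_{\nH}\le zU^-_{\nH-1}$.
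Summing the geometric series proves Eq.~\eqref{port}.

By the mirror map, Eq.~\eqref{port} holds for an L port with $\tau_-$ in place of $\tau_+$ in $g_n$.
Using Eq.~\eqref{In}, the port sum in Eq.~\eqref{balance} is therefore at most
\begin{equation}
\sum_n[\tau_+(n)-\tau_-(n)]I_n+C\sigma_0=M\JH+C\sigma_0.
\label{ports}
\end{equation}

\emph{Gates.}
Fix a gate $e$ and a level $n$.
Let $a^\pm,b^\pm$ be the fluxes \eqref{flux} computed from $U^\pm$.
Then
\begin{equation}
-J\ln\frac{\tilde a}{\tilde b}\le2\sqrt{\sigma_e(n)}\,\max_\pm\left|\sqrt{a^\pm}-\sqrt{b^\pm}\right|.
\label{g1}
\end{equation}
To see this, note that the left side is positive only if $a>b$ and $\tilde b>\tilde a$, or in the case with $a$ and $b$ exchanged.
In the former case $\tilde b>b$, so $\tilde b=b^\pm$ for one of the signs.
Since $\tilde a\ge a$ and $\tilde a\ge a^\pm$,
\begin{equation}
\ln\frac{\tilde b}{\tilde a}\le\frac{2(\sqrt{b^\pm}-\sqrt{a^\pm})}{\sqrt a}.\notag
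\end{equation}
Multiplying by $a-b\le2\sqrt a(\sqrt a-\sqrt b)$ and using Eq.~\eqref{S} gives Eq.~\eqref{g1}.

The function $f(x,y)=x[1-\chi(2\ln(y/x))]$ is homogeneous of degree one.
It is Lipschitz on $x,y>0$, because $\chi$ varies only for $y/x$ in a compact subset of $(0,\infty)$.
By homogeneity,
\begin{equation}
\sqrt{a^-(\nL)}=f\!\left(\sqrt{a(\nL)},\,e^{s_e(\nL)/2}\sqrt{a(\nL+1)}\right),\notag
\end{equation}
and the same holds for $b$.
By (ii), $s_e(\nL)\le\muH$.
Also by (ii), each step above $\nL$ multiplies $a^-$ and $b^-$ by the same factor, which is at most $e^{-2\delta}$.
With Eq.~\eqref{S} we obtain
\begin{align}
&\left|\sqrt{a^-(n)}-\sqrt{b^-(n)}\right|\notag\\
&\qquad\le Ce^{-\delta|n-\nL|}\sqrt{\sigma_e(\nL)+\sigma_e(\nL+1)}.\notag
\end{align}
The mirror bound holds for $a^+,b^+$ with the levels $\nH$ and $\nH-1$.
Insert both into Eq.~\eqref{g1} and apply the Cauchy--Schwarz inequality to the sum over $e$ and $n$.
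The gate term of Eq.~\eqref{balance} is then at most $C\sqrt{\sigma\sigma_0}$.
Together with Eq.~\eqref{ports} and $\sigma_0\le2\sigma$, this proves Eq.~\eqref{prop}.
\qed

\subsection{Consequence for macroscopic engines}\label{macro}

Let $m_-\le m_+$ be continuous nondecreasing functions on $(0,1]$, which we call the \emph{envelope}.
Put $\nu_n=(n+1)/N$.
An engine is \emph{admissible} if every barrier satisfies
\begin{equation}
m_-(\nu_n)\le s(n)\le m_+(\nu_n).
\end{equation}
Individual barriers need not be convex or smooth.
The number of internal states, the network, the loads, and all rate constants may depend on $N$ in any way.
We assume
\begin{equation}
m_-(\nu)<\muL\ \text{ for small }\nu,\qquad m_+(1)>\muH,
\label{ends}
\end{equation}
so that the artificial walls at $n=0$ and $n=N$ give no advantage.
Let $\eta_N^*$ be the supremum of $\eta$ over admissible engines with $P>0$, or $0$ if there are none.

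\textbf{Theorem 2.}
\emph{As $N\to\infty$, $\eta^*_N$ converges to the value $\eta^*$ in Eq.~\eqref{main}.
In particular, the CE is attainable in the thermodynamic limit if and only if}
\begin{equation}
m_-(\nu)\le\muL\ \text{ and }\ \muH\le m_+(\nu)\quad\text{for some }\nu.
\label{crit}
\end{equation}
\emph{If both inequalities are strict at some $\nu$, there are constants $c,c'>0$ such that, for large $N$,}
\begin{equation}
c/N\le1-\eta_N^*\le c'/N.
\label{rate}
\end{equation}

\emph{Proof.}
Write $\omega=\eta^*\Dm$.
By Eq.~\eqref{ends} and continuity, some interval $[m_-(\nu),m_+(\nu)]$ meets $[\muL,\muH]$.
Hence $0\le\omega\le\Dm$.

\emph{Upper bound.}
If $\omega=\Dm$, the second law suffices.
Otherwise take $\delta>0$ so small that $M:=\omega+6\delta<\Dm$, and put $G=\Dm-M$.
Let $\xi(\nu)$ be the value of $m_-(\nu)-\muL-3\delta$ clipped to $[0,G]$.
Then
\begin{align}
\xi>0&\ \Rightarrow\ m_-\ge\muL+\xi+3\delta,\label{xi1}\\
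\xi<G&\ \Rightarrow\ m_+\le\muL+M+\xi-3\delta.\label{xi2}
\end{align}
The first implication is immediate.
For the second, $\xi<G$ gives $\max\{\muL,m_-\}\le\muL+\xi+3\delta$.
By the definition of $\omega$,
\begin{equation}
\min\{\muH,m_+\}\le\muL+M+\xi-3\delta<\muH,\notag
\end{equation}
so the minimum equals $m_+$.
By Eqs.~\eqref{ends} and \eqref{xi2}, the continuous nondecreasing function $\xi$ vanishes for small $\nu$ and equals $G$ at $\nu=1$.

Fix $0<\ep<\min\{\delta,G\}/4$ so small that $e^G-1\le e^{2\delta}(e^{G-3\ep}-1)$.
Each of the conditions
\begin{equation}
\ep<\xi(\nu_{\nL})<2\ep,\qquad G-2\ep<\xi(\nu_{\nH})<G-\ep\notag
\end{equation}
is met by a number of levels proportional to $N$, and together they imply $\nL<\nH$.
Given an engine, choose among these levels the ones that minimize $\sigma[\nL]$ and $\sigma[\nH-1]$.
Since $\sum_n\sigma[n]\le2\sigma$, we get $\sigma_0\le C'\sigma/N$, with $C'$ independent of the engine and of $N$.
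Define
\begin{equation}
\tau_-(n)-\muL=
\begin{cases}
0&n<\nL,\\
\xi(\nu_n)&\nL\le n<\nH,\\
G&n\ge\nH,
\end{cases}
\end{equation}
and $\tau_+=\tau_-+M$.

Condition (i) holds by construction.
To check (ii), note that $\tau_-(n)-\muL$ differs from $\xi(\nu_n)$ by at most $2\ep\le\delta/2$.
The slopes of step $n$ are at most $m_+(\nu_n)$, so Eq.~\eqref{xi2} gives the first half of (ii).
For $n\ge\nL$ they are at least $m_-(\nu_{n-1})$, which exceeds $m_-(\nu_n)-\delta/2$ for large $N$ by uniform continuity.
Equation~\eqref{xi1} then gives the second half.

In (iii), every $q_\pm$ that appears is at least $e^\ep-1$.
Successive ratios therefore tend to $1$ uniformly, except at the jumps at $\nL$ and $\nH$.
For large $N$ these two ratios are at most $(e^G-1)/(e^{G-3\ep}-1)\le e^{2\delta}$.

The Proposition now applies.
Since $P>0$ implies $\sigma<\Dm\,\JH$, every admissible engine of sufficiently large $N$ obeys
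\begin{equation}
\eta\le\eta^*+\frac{6\delta}{\Dm}+C\sqrt{\frac{C'}{N}}.
\label{uniform}
\end{equation}
Letting $N\to\infty$ and then $\delta\to0$ gives $\limsup\eta_N^*\le\eta^*$.

\emph{Lower bound.}
We may assume $\omega>0$.
Choose $\nu\in(0,1)$ and two values $y_-<y_+$ in the interior of $[m_-(\nu),m_+(\nu)]\cap[\muL,\muH]$, with $y_+-y_-$ as close to $\omega$ as we wish.
Write $y_\pm$ as convex combinations of $m_-(\nu)$ and $m_+(\nu)$.
Let $s_\pm(n)$ be the same combinations of $m_-(\nu_n)$ and $m_+(\nu_n)$.
These slopes are admissible and nondecreasing, and $s_+\ge s_-$.

Use them in the engine of Sec.~\ref{two}, with $n_2=\lfloor\nu N\rfloor$ and $\ell=\lfloor\sqrt N\rfloor$.
For large $N$, Eq.~\eqref{twocond} holds with a fixed $\delta$, and Eq.~\eqref{twoW} gives $W/\ell\to y_+-y_-$.
By Eq.~\eqref{twoeta}, $\liminf\eta^*_N\ge(y_+-y_-)/\Dm$.
This proves Eq.~\eqref{main} and hence Eq.~\eqref{crit}.

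\emph{Rate.}
Theorem 1 with $\lambda=m_+(1)-\muL$ gives the first inequality in Eq.~\eqref{rate}.
If Eq.~\eqref{crit} is strict at some $\nu$, it holds with a margin $\delta$ on an interval of densities.
The slopes $s_\pm(n)=m_\pm(\nu_n)$ then satisfy Eq.~\eqref{fourcond} with $\ell$ proportional to $N$.
Equation~\eqref{foureta} gives the second inequality.
\qed

\subsection{Tight-coupling window}\label{window}

Following Ref.~\cite{Shi17}, we call the set of pairs $(\muL,\muH)$ at which the CE is attainable the tight-coupling window.
Here the envelope is fixed and everything else may be tuned.
Among the pairs obeying Eq.~\eqref{ends}, Theorem 2 identifies the window as the union of squares
\begin{equation}
\bigcup_\nu\,[m_-(\nu),m_+(\nu)]^2 .
\end{equation}
This has three consequences.

First, the possible shapes form a continuum.
Let $\psi$ be any continuous nondecreasing function with $\psi(\mu)\ge\mu$, and take $m_-(\nu)=\ln\nu+{\rm const}$ and $m_+=\psi(m_-)$.
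For $\muL\le m_-(1)$, the window is $\muH\le\psi(\muL)$.

Second, the window is infinitesimal only if $m_+=m_-$ everywhere, and then $\eta^*=0$ at every finite bias.
Any envelope with $\eta^*>0$ at some bias has a window of finite width.

Third, singularities give no advantage.
Kinked barriers within the envelope are admissible and obey Eq.~\eqref{uniform}.
The optimal engines, on the other hand, use only fixed convex combinations of $m_\pm$, which are analytic whenever the envelope is.

As an example, take an ideal gas, $F(X,n)=\ln n!-n\ln V_X+E_X$, with volumes measured in thermal units.
Under the Arrhenius rule, the barrier of a gate is this free energy at a transition-state volume $V^\ddagger$.
Its rate is a constant times $(V^\ddagger/V_X)^n$, and its slope is $\ln[(n+1)/V^\ddagger]$.
A port with a constant entry rate and an exit rate proportional to $n$ has slope $\ln[(n+1)/V_X]$.
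Suppose that all volumes lie between $v_1N$ and $v_2N$, with $v_1e^{\muH}<1$.
The envelope is $m_+=\ln(\nu/v_1)$, $m_-=\ln(\nu/v_2)$, and Theorem 2 gives
\begin{equation}
\eta^*=\min\left\{1,\ \frac{\ln(v_2/v_1)}{\Dm}\right\}.
\label{gas}
\end{equation}
The window is the band $\Dm\le\ln(v_2/v_1)$, whose width is set by the compression ratio.

Inside this band, the four-state engine approaches the CE with a gap of order $1/N$, using only these analytic rates.
We may also attach $B$ to H and $D$ to L through very slow ports.
By continuity of the stationary state, this changes $\eta$ arbitrarily little.
The engine then has the state space of the autonomous Carnot engine of Refs.~\cite{Shi15,Shi17}, with each state attached to exactly one bath.
For that engine with an ideal gas, Arrhenius rates, and equilibrated states, Ref.~\cite{Shi15} obtains $\eta\le(1-e^{-\Dm})/\Dm$.
Our engine exceeds this value because $B$ and $D$ do not equilibrate with their baths.
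The equilibration condition is thus a real restriction on the engine, and it does not follow from $\eta\to1$.

\section{Discussion}

We have determined the maximum efficiency of macroscopic stationary engines with a given envelope of barrier slopes.
Two internal states suffice to approach it, and no larger network does better in the limit.
The criterion for the CE is that the slopes at one density straddle both chemical potentials.
A kink is one way to supply two such slopes, and two smooth barriers are another.
In the four-state engine a kink reappears if $B$ and $D$ are eliminated, so the singularity of Refs.~\cite{Shi15,Shi17} can be a product of coarse-graining.

The function $h$, the importance of its derivative, and the notion of a window come from those two papers.
That differences between barriers drive a bipartite engine is the idea of kinetic asymmetry~\cite{Ast}.
Our proofs adapt standard tools: truncated test functions as in elliptic maximum principles, selection of a slice with little dissipation, and the drift method for Markov chains~\cite{MT}.

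The results have limits.
We assumed local detailed balance, whereas Ref.~\cite{Shi17} also discusses broken time-reversal symmetry.
We assumed that bath exchange leaves $X$ unchanged.
Without this assumption a fixed stoichiometry can impose tight coupling directly.
Theorem 2 optimizes over networks, so for one prescribed network it gives only an upper bound.
We have not optimized the power, and we do not know the best constant in Eq.~\eqref{rate} or the rate of convergence on the boundary of the window.

\appendix

\section{Efficiency of the two-state engine}\label{apptwo}

Measure the rates out of $(A,n)$ in units of $e^{F(A,n)-h^+(n)}$, and those out of $(C,n)$ in units of $e^{F(C,n)-h^-(n)}$.
They are as follows, with jumps out of $\{0,\dots,N\}$ omitted:
\begin{equation}
\begin{array}{l|cc}
&(A,n)&(C,n)\\\hline
n\to n+1&1&e^{-\Dm}\\
n\to n-1&e^{s_+(n-1)-\muH}&e^{s_-(n-1)-\muH}\\
\text{gate, forward}&e^{\Omega(n)-\Omega(n_1)}&e^{\Omega(n_2)-\Omega(n)}\\
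\text{gate, backward}&\zeta&\zeta
\end{array}\notag
\end{equation}
By stationarity, both gates carry the same total current $j$, and $P=Wj$.
Equation~\eqref{stat} with $\Phi(A,n)=n$ and $\Phi(C,n)=0$ gives
\begin{equation}
\JH=\sum_nn[J_1(n)-J_2(n)].
\label{JH}
\end{equation}

Define
\begin{align}
\phi(A,n)&=\max\{n-n_1,0\}+|n-n_1|/\ell,\notag\\
\phi(C,n)&=\max\{n_2-n,0\}+|n-n_2|/\ell.\notag
\end{align}
Give each jump a score.
A port jump scores the change $\Delta\phi$.
A forward jump at level $n$ scores $\Delta\phi+n-n_1-5$ through gate 1, and $\Delta\phi+n_2-n-5$ through gate 2.
A backward jump scores the negative of the corresponding forward jump.
By Eqs.~\eqref{stat} and \eqref{JH}, the stationary score per unit time is $\JH-(\ell+10)j$.

Let $\hat n$ be $n$ clipped to $[n_2,n_1]$.
The two forward gate scores differ from $\hat n-n_1-5$ and $n_2-\hat n-5$ by at most $1$.
Both therefore lie in $[-\ell-6,-4]$.
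In the above units, backward gate jumps contribute at most $\zeta(\ell+6)=v/\ell\le1$ to the expected score rate in any state.
We check that the total is nonpositive in every state, using Eq.~\eqref{twocond}.
\begin{itemize}
\item At $(A,n)$ with $n<n_1$, the port contributes at most $-(1-e^{-\delta})/\ell\le-v/\ell$.
\item At $(C,n)$ with $n>n_2$, the port contributes at most $-e^{-\Dm}(e^\delta-1)/\ell\le-v/\ell$.
\item At $(A,n)$ with $n\ge n_1$, the upward jump contributes at most $2$. The downward jump contributes at most $1$ at $n=n_1$ and is negative otherwise. The forward gate has rate at least $1$ and contributes at most $-4$.
\item At $(C,n)$ with $n\le n_2$, the same bounds hold with the two directions exchanged, because both port rates are at most $1$.
\end{itemize}
Averaging over the stationary state gives $\JH\le(\ell+10)j$.

Suppose that $W>0$.
The cycle through both gates at fixed $n$ then has nonzero affinity, so $\sigma>0$.
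By Eq.~\eqref{second},
\begin{equation}
0<\Dm\,\JH-Wj\le[\Dm\,(\ell+10)-W]\,j.\notag
\end{equation}
Equations~\eqref{twocond} and \eqref{twoW} give $W<\ell\Dm$, so $j>0$.
Hence $P>0$ and $\JH>0$, and Eq.~\eqref{twoeta} follows.

\section{Efficiency of the four-state engine}\label{appfour}

Stationarity at $(B,n)$ and $(D,n)$ shows that the currents through the two passages are
\begin{align}
J_1(n)&=k_1(n)[u(A,n)-e^{w_1}u(C,n)],\notag\\
J_2(n)&=k_2(n)[u(C,n)-e^{w_2}u(A,n)],\notag
\end{align}
where
\begin{equation}
k_i(n)=\frac{e^{-c_i}}{e^{h^+(n)-h^+(n_i)}+e^{h^-(n)-h^-(n_i)}}.\notag
\end{equation}
Let $Z_i(\mu)=\sum_nk_i(n)e^{\mu n}$ and $\bar n_i(\mu)=d\ln Z_i/d\mu$.
For $\mu\in[\muL,\muH]$, Eq.~\eqref{fourcond} gives
\begin{equation}
k_i(n)e^{\mu n}\le2e^{-\delta|n-n_i|}\,k_i(n_i)e^{\mu n_i}.\notag
\end{equation}
Therefore
\begin{equation}
|\bar n_i(\mu)-n_i|\le4\sum_{m\ge1}me^{-\delta m}=\frac1{\sinh^2(\delta/2)}=:K.
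\label{K}
\end{equation}
Choose $c_i$ and $w_i$ so that
\begin{align}
Z_1(\muH)&=Z_2(\muL)=2,\notag\\
e^{w_1}Z_1(\muL)&=e^{w_2}Z_2(\muH)=1.\notag
\end{align}

Now multiply the port rates by $\gamma$ and let $\gamma\to\infty$ at fixed $N$.
Each port current is a sum of gate currents, so it stays bounded.
Every limit point of the stationary state therefore has $u(A,n)=xe^{\muH n}$ and $u(C,n)=ye^{\muL n}$.
The two passages carry equal total currents, so $2x-y=2y-x$.
Thus $x=y$, normalization gives $x>0$, and the limit is unique.

Both $P$ and $\JH$ are given by gate currents, the latter by Eq.~\eqref{JH}, so they converge.
Using Eq.~\eqref{K}, their limits satisfy
\begin{align}
P/x&=w_1+w_2=\int_{\muL}^{\muH}(\bar n_1-\bar n_2)\,d\mu-2\ln2\notag\\
&\ge\Dm\,(\ell-2K)-2\ln2,\notag\\
\JH/x&=2\bar n_1(\muH)-\bar n_1(\muL)-2\bar n_2(\muL)+\bar n_2(\muH)\notag\\
&\le\ell+6K.\notag
\end{align}
For $\ell>2K+2/\Dm$ the power is positive, and in the limit
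\begin{equation}
1-\eta\le\frac{8K+(2\ln2)/\Dm}{\ell+6K}.\notag
\end{equation}
This is strictly smaller than the right side of Eq.~\eqref{foureta}, which therefore holds for all sufficiently large finite $\gamma$.

\end{document}
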